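\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\title{Majority coloring of regular digraphs\\with $2k-1$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In a $1/k$-majority coloring of a digraph, each vertex shares its color with at most a $1/k$ fraction of its outneighbors. It is known that $2k$ colors always suffice, and Gir\~ao, Kittipassorn and Popielarz conjectured that $2k-1$ do. Anastos, Lamaison, Steiner and Szab\'o asked about a first open case: does every $5$-regular digraph have a $1/3$-majority coloring with five colors? We answer this question affirmatively. More generally, for every $k\ge3$, lists of $2k-1$ colors suffice for digraphs with all indegrees and outdegrees at most $2k-1$, and for $2k$-regular digraphs. The proof protects a single vertex by exclusive choices on all but one of its outgoing arcs, and then recolors along a suitable vertex order. For large $k$, sampling and deletion extend the conclusion, without lists, to regular digraphs of every degree except possibly $3k-1$, $4k-2$ and $4k-1$.
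\end{abstract}

\section{Introduction}
Let $k\ge2$ be an integer. A vertex coloring of a digraph is a \emph{$1/k$-majority coloring} if every vertex $v$ has at most $d^+(v)/k$ outneighbors of its own color. In the undirected analogue, $k$ colors suffice: Lov\'asz~\cite{L66} showed that one may take any $k$-coloring with the fewest monochromatic edges. Digraphs need more. In a regular tournament on $2k-1$ vertices all outdegrees are below $k$, so all colors must be distinct.

Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW} proved that $k^2$ colors suffice. For $k=2$ they conjectured that three are enough, and listed the case of regular digraphs as a separate problem. Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} and Knox and \v S\'amal~\cite{KS} reduced the general bound to $2k$, also for lists; the list version for $k=2$ is due to Anholcer, Bosek and Grytczuk~\cite{ABG}. Gir\~ao et al.\ conjectured that the correct bound is $2k-1$. Random colorings confirm this under assumptions of large outdegree~\cite{KOSZW,CXY}.

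At small degrees, the main tool is the proof of the bound $2k$, which minimizes a weighted count of monochromatic arcs. With $2k-1$ colors it still works up to outdegree $2k-2$, and it fails at outdegree $2k-1$. Anastos, Lamaison, Steiner and Szab\'o~\cite{ALSS} passed this point for $k=2$, by showing that lists of three colors suffice up to outdegree four. Their method uses lists of two colors and odd directed cycles. They left the next case as an open problem: is every $5$-regular digraph $1/3$-majority $5$-colorable?

We answer this question, together with its analogue for every $k$ and for lists.
\begin{theorem}\label{thm:main}
Let $k\ge3$. Suppose that all indegrees and outdegrees of $D$ are at most $2k-1$, or that $D$ is $2k$-regular. Then $D$ has a $1/k$-majority coloring from any lists of $2k-1$ colors. In particular, every $5$-regular digraph is $1/3$-majority $5$-colorable.
\end{theorem}
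The tournament above shows that the number of colors is optimal for this class. The substance of Theorem~\ref{thm:main} is the following statement, in which $q$ need not be odd.
\begin{theorem}\label{thm:regular}
Let $q\ge4$. Every $q$-regular digraph can be colored from any lists of $q$ colors so that each vertex has at most one outneighbor of its own color.
\end{theorem}
The same conclusion holds for $q=3$ by~\cite{ALSS}. It fails for $q=2$: in the digraph on $\mathbb Z_7$ with arcs $i\to i+1$ and $i\to i+3$, the closed outneighborhoods are the lines of the Fano plane, and every two-coloring makes one of them monochromatic.

One step of our proof resembles the idea of protection used by Ben-Ameur and Maddaloni~\cite{BM} for fractional majority coloring. They make the choices at the two ends of certain arcs exclusive, so that a selected tail is sure to miss one of its outneighbors. Their protected arcs form a random matching. We protect one vertex, on all but one of its outgoing arcs. We impose this restriction only among colorings with the fewest monochromatic arcs. In such a coloring a violating vertex can change color at no cost, and this lets us move every violation toward the protected vertex. The direction of these moves is given by a vertex order, as in Lov\'asz's proof of Brooks' theorem~\cite{L75}. The minimization and the use of an order are classical. The new steps are their combination with protection, and the proof that the required order exists.

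For larger degrees we use ingredients that also appear in~\cite{BM}: sampling, deletion as in~\cite{KOSZW,ALSS}, and a separate coloring of the remainder.
\begin{theorem}\label{thm:large}
There is a constant $k_0$ such that, for $k\ge k_0$ and $r\notin\{3k-1,4k-2,4k-1\}$, every $r$-regular digraph has a $1/k$-majority coloring with $2k-1$ colors.
\end{theorem}
These results do not settle the conjecture of Gir\~ao et al.\ for general digraphs.

Digraphs are finite and have no loops. They have no parallel arcs, except at one contracted vertex in Section~\ref{sec:orders}. Two opposite arcs are permitted and form a \emph{digon}. A digraph is \emph{$r$-regular} if all its indegrees and outdegrees equal $r$. We write $N^+(v)$ for the outneighborhood of $v$ and $d(v)$ for its outdegree.

\section{The protection construction}\label{sec:protection}
Each connected component of a regular digraph is strongly connected. In this section and the next, we may therefore assume that $D$ is strongly connected and $q$-regular, with $q\ge4$. Every vertex $v$ has a list $L(v)$ of $q$ colors, and all colorings respect these lists.

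\subsection{Optimal colorings}
For a coloring $x$, let $n_x(v)$ be the number of outneighbors of $v$ with color $x(v)$. Call $v$ \emph{popular} if $n_x(v)\ge2$. Let $e_x(v,i)$ be the number of arcs, in either direction, between $v$ and vertices of color $i$. A coloring is \emph{optimal} if it minimizes the number of monochromatic arcs.

\begin{lemma}\label{lem:popular}
Let $x$ be optimal and let $u$ be popular.
\begin{enumerate}
\item We have $e_x(u,i)=2$ for every $i\in L(u)$, and all neighbors of $u$ have colors in $L(u)$. Giving $u$ any color of its list leaves the coloring optimal.
\item If $w\to u$ is an arc, then giving $u$ the color $x(w)$ increases $n_x(w)$ and decreases no $n_x(v)$ with $v\ne u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Optimality gives $e_x(u,i)\ge e_x(u,x(u))\ge2$ for each of the $q$ colors $i\in L(u)$. Exactly $2q$ arcs are incident with $u$. Hence equality holds throughout, and every such arc has been counted. This proves the first assertion.

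Both monochromatic arcs at $u$ leave $u$, so no inneighbor of $u$ has color $x(u)$. Thus no vertex other than $u$ loses an outneighbor of its own color when $u$ is recolored, while $w$ gains one.
\end{proof}

\subsection{Protecting one vertex}
Order the vertices so that each one after the first has an earlier inneighbor. Lemma~\ref{lem:popular} lets a popular vertex pass a monochromatic arc to an earlier vertex. This removes all violations except possibly one at the first vertex.

To deal with that vertex, fix an arc $t\to s$. A coloring is \emph{protected} if no outneighbor of $t$ other than $s$ has the color of $t$. The choices at the ends of the other $q-1$ arcs leaving $t$ are then exclusive, and $t$ cannot be popular. The exceptional arc is needed to let $s$ pass a monochromatic arc to $t$.

Protection forbids one color at the other outneighbors of $t$. Each of them therefore needs an earlier inneighbor whose color differs from that of $t$. We call an order $v_1,\ldots,v_n$ of $V(D)$ \emph{admissible} if, with $t=v_1$ and $s=v_2$, there is an arc $t\to s$ and the following holds for every $i\ge3$.
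\begin{itemize}
\item If $v_i\notin N^+(t)$, then $v_i$ has an earlier inneighbor.
\item If $v_i\in N^+(t)$, then $v_i$ has two earlier inneighbors other than $t$, or forms a digon with an earlier vertex other than $t$.
\end{itemize}

\subsection{Recoloring along an admissible order}
\begin{proposition}\label{prop:color}
If $D$ has an admissible order, then some optimal coloring has no popular vertex.
\end{proposition}
\begin{proof}
Compare colorings by the lexicographic order of their vectors
\begin{equation}\label{eq:vector}
\bigl(n_x(v_1),n_x(v_2),\ldots,n_x(v_n)\bigr).
\end{equation}
By Lemma~\ref{lem:popular}, if a popular vertex in an optimal coloring takes the color of an earlier inneighbor, then the coloring stays optimal and~\eqref{eq:vector} increases.

First maximize~\eqref{eq:vector} over all optimal colorings. Every vertex other than $t$ has an earlier inneighbor, so only $t$ can be popular. If it is not, we are done. Otherwise its $q$ outneighbors use at most $q-1$ colors. Give $t$ a color of its list that appears on none of them. By Lemma~\ref{lem:popular}, we obtain a protected optimal coloring.

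Now let $x$ maximize~\eqref{eq:vector} over the protected optimal colorings, and suppose that $u$ is popular. Then $u\ne t$. If $u=s$ or $u\notin N^+(t)$, give $u$ the color of any earlier inneighbor. This preserves protection and contradicts the choice of $x$.

Otherwise $u\in N^+(t)\setminus\{s\}$. By admissibility, at least two arcs join $u$ to its earlier inneighbors other than $t$. If all these inneighbors had color $x(t)$, the additional arc $t\to u$ would give $e_x(u,x(t))\ge3$, contrary to Lemma~\ref{lem:popular}. So one of them has a different color. Giving this color to $u$ preserves protection and increases~\eqref{eq:vector}, again a contradiction.
\end{proof}

\section{Admissible orders}\label{sec:orders}
Theorem~\ref{thm:regular} follows from Proposition~\ref{prop:color} and the next statement, which does not involve colors.
\begin{proposition}\label{prop:order}
For $q\ge4$, every strongly connected $q$-regular digraph has an admissible order.
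\end{proposition}
We first isolate a part of $D$ without small cuts. We then express admissibility through a closure operation and study a largest closure. For a vertex set $Z$, let $\partial(Z)$ be the number of arcs leaving $Z$. Since indegrees equal outdegrees, this is also the number entering $Z$.

\subsection{Removing small cuts}
Call a nonempty proper set $Y\subset V(D)$ \emph{linked} if, for every arc $e$ leaving $Y$ and every arc $f$ entering $Y$, there is a directed path in $D-Y$ from the head of $e$ to the tail of $f$. Paths of length zero are allowed.

\begin{lemma}\label{lem:linked}
Suppose that $\partial(Z)\le q-1$ for some nonempty proper set $Z$. Then there is a linked set $Y$ such that $\partial(Y)\le q-1$ and $\partial(Y')\ge q$ for every nonempty proper subset $Y'$ of $Y$.
\end{lemma}
\begin{proof}
Consider a nonempty proper set $Y'$ that is not linked, as witnessed by arcs $e,f$. In $D-Y'$, let $A$ be the set of vertices reachable from the head of $e$, and let $B$ be the set of vertices from which the tail of $f$ is reachable. These sets are nonempty and disjoint. Every arc leaving $A$ enters $Y'$ and differs from $f$. Every arc entering $B$ leaves $Y'$ and differs from $e$. Consequently
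\begin{equation}\label{eq:smaller}
\partial(A)<\partial(Y'),\qquad \partial(B)<\partial(Y').
\end{equation}
In particular, a nonempty proper set minimizing $\partial$ is linked.

We may thus choose an inclusionwise minimal linked set $Y$ with $\partial(Y)\le q-1$. Suppose that some nonempty proper subset $Y'$ of $Y$ has $\partial(Y')\le q-1$, and choose one minimizing $\partial(Y')$. It is not linked, so it gives sets $A,B$ as above. They avoid $Y'$, so by~\eqref{eq:smaller} neither is contained in $Y$. It follows that $A$ contains the head of an arc leaving $Y$, and $B$ contains the tail of an arc entering $Y$. Since $Y$ is linked, $D-Y$ contains a directed path from $A$ to $B$. This path avoids $Y'$, so $A\cap B\ne\varnothing$, a contradiction.
\end{proof}

Define an auxiliary digraph $H$ as follows. If the hypothesis of Lemma~\ref{lem:linked} fails, put $H=D$. Otherwise take the set $Y$ from the lemma and contract $V(D)\setminus Y$ to one vertex $\omega$, deleting loops and keeping parallel arcs. All conditions involving $\omega$ below are to be ignored when there is no contraction.

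The digraph $H$ is strongly connected, and indegree equals outdegree at each vertex. One side of any cut avoids $\omega$. Hence every nonempty proper set $Z\subset V(H)$ satisfies
\begin{equation}\label{eq:connectivity}
\partial(Z)\ge q\qquad\text{unless $Z=Y$ or $Z=\{\omega\}$.}
\end{equation}
Call a vertex $t\ne\omega$ \emph{eligible} if there is no arc from $t$ to $\omega$. Such a vertex exists. Indeed, $|Y|\le q$ would imply $\partial(Y)\ge|Y|(q-|Y|+1)\ge q$, so $|Y|>q>\partial(Y)$.

\subsection{Closures}
Fix an eligible vertex $t$ and a set $U\subseteq V(H)\setminus\{t\}$. A vertex $u\notin U\cup\{t\}$ may be added to $U$ if one of the following conditions holds.
\begin{enumerate}
\item[(R1)] It receives an arc from $U$, and $u\notin N^+(t)$.
\item[(R2)] It receives at least two arcs from $U$.
\item[(R3)] It forms a digon with a vertex of $U\setminus\{\omega\}$.
\end{enumerate}
The set $U$ is \emph{$t$-closed} if no vertex can be added. The rules are monotone, so every vertex $p\ne t$ lies in a unique smallest $t$-closed set $\cl_t(p)$, obtained by successive additions. Every vertex of this set is reachable from $p$ inside it. We use the same definitions in $D$, where every vertex is eligible.

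Let $U$ be $t$-closed, and let $W$ consist of the vertices outside $U\cup\{t\}$. A vertex of $W\setminus N^+(t)$ receives no arc from outside $W$. A vertex of $W\cap N^+(t)$ receives one arc from $t$ and at most one from $U$. Therefore
\begin{equation}\label{eq:boundary}
\partial(W)\le2\,|W\cap N^+(t)|.
\end{equation}

The next lemma treats the case in which every vertex of $W\cup\{t\}$ sends an arc to $U$. The set $W$ is then small and dense.
\begin{lemma}\label{lem:dense}
Let $U$ be $t$-closed in $H$, and suppose that $W=V(H)\setminus(U\cup\{t\})$ is nonempty and does not contain $\omega$. Suppose that every vertex of $W\cup\{t\}$ has an outneighbor in $U$. Then $|W\cap N^+(t)|\ge(q+1)/2$, and $W\subseteq\cl_t(w)$ for some $w\in W$.
\end{lemma}
\begin{proof}
Put $G=W\cap N^+(t)$ and $a=|G|$. The hypothesis and~\eqref{eq:boundary} give
\begin{equation}\label{eq:dense}
a\le q-1,\qquad |W|\le\partial(W)\le2a.
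\end{equation}
There are no parallel arcs inside $W$. Each vertex of $W\setminus G$ has $q$ inneighbors in $W$, and each vertex of $G$ has at least $q-2$.

If $W=G$, it follows that $a=q-1\ge(q+1)/2$ and that any two vertices of $W$ form a digon. By (R3), any $w\in W$ works.

Otherwise fix $z\in W\setminus G$. Its inneighbors show that $|W|\ge q+1$, so $a\ge(q+1)/2$ by~\eqref{eq:dense}. If $G$ contains $q-2$ vertices pairwise joined by digons, let $K$ be such a set. If not, put $K=G$. In both cases~\eqref{eq:dense} gives $|W\setminus K|\le q$. Since $z\in W\setminus K$, some inneighbor $w$ of $z$ lies in $K$. Put
\[
A=W\cap\cl_t(w),\qquad B=W\setminus A.
\]
Then $w,z\in A$. There is no arc from $A$ to $B\setminus G$, and each vertex of $B\cap G$ receives at most one arc from $A$. We show that $B$ is empty.

Suppose first that $B$ contains a vertex outside $G$. Its $q$ inneighbors lie in $B$, so $|B|\ge q+1$ and $2\le|A|\le q-3$. Thus
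\[
\partial(A)\ge|A|(q-|A|+1)\ge2q-2.
\]
On the other hand, at most $a$ arcs go from $A$ to $B$. Every vertex of $B$ sends an arc out of $W$, so at most $2a-|B|$ arcs go from $A$ to the outside of $W$. Hence
\[
\partial(A)\le3a-|B|\le3(q-1)-(q+1)=2q-4,
\]
a contradiction.

Suppose next that $\varnothing\ne B\subseteq G\setminus\{w\}$. Then $|B|\le q-2$, and every vertex of $B$ has at least $q-3$ inneighbors in $B$. So $B=G\setminus\{w\}$ consists of $q-2$ vertices pairwise joined by digons. The set $K$ was therefore chosen by the first alternative, and (R3) gives $K\subseteq A\cap G=\{w\}$. This is impossible, since $|K|=q-2\ge2$.
\end{proof}

\subsection{Maximizing the closure}
\begin{lemma}\label{lem:spanning}
There are an eligible vertex $t$ and a vertex $p\ne t$ such that $\cl_t(p)=V(H)\setminus\{t\}$.
\end{lemma}
\begin{proof}
Choose an eligible $t$ and a vertex $p\ne t$ so that $U=\cl_t(p)$ contains $\omega$ and is as large as possible. The requirement on $\omega$ can be met by taking $p=\omega$. Suppose that $W=V(H)\setminus(U\cup\{t\})$ is nonempty.

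We claim that every $t'\in W\cup\{t\}$ has an outneighbor in $U$. If $t'$ has none, it is eligible. Take a directed path from $t'$ to $p$, and let $p'$ be its last vertex outside $U$. Then $p'\ne t'$. Every vertex of $U$ is reachable from $p'$ inside $U\cup\{p'\}$, and none is an outneighbor of $t'$. Rule (R1) gives $\cl_{t'}(p')\supseteq U\cup\{p'\}$, contrary to maximality.

Lemma~\ref{lem:dense} now provides a vertex $w\in W$ whose closure $U'=\cl_t(w)$ contains $W$. If $p\in U'$, then $U'$ also contains $U$, again contrary to maximality. Thus $W'=V(H)\setminus(U'\cup\{t\})$ is nonempty. It is disjoint from $W$, so by the same lemma it contains at most $(q-1)/2$ outneighbors of $t$. Applying~\eqref{eq:boundary} to $U'$ yields $\partial(W')\le q-1$.

By~\eqref{eq:connectivity}, $W'$ is $Y$ or $\{\omega\}$. The first case is impossible because $t\in Y$. In the second case $W'$ contains no outneighbor of $t$, so~\eqref{eq:boundary} gives $\partial(W')=0$. This contradicts strong connectivity.
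\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Take $t,p$ from Lemma~\ref{lem:spanning}. We first obtain a closure in $D$ equal to $V(D)\setminus\{t\}$. There is nothing to prove if no contraction was made.

Otherwise, if $p=\omega$, replace $p$ by the head of an arc leaving $Y$. Let $U$ be the $t$-closure of $p$ in $D$. The vertex $t$ and all its outneighbors lie in $Y$, and $Y$ is linked. By (R1), if $U$ contains the head of one arc leaving $Y$, it therefore contains the tails of all arcs entering $Y$. Let $U^*$ consist of $U\cap Y$, together with $\omega$ if $U$ contains such a head.

The set $U^*$ is $t$-closed in $H$. Indeed, a vertex of $Y$ that could be added to $U^*$ could be added to $U$ by the same rule. Also, an arc from $U\cap Y$ to $\omega$ corresponds to an arc leaving $Y$ whose head belongs to $U$ by (R1), so in that case $\omega\in U^*$. Since $U^*$ contains the original vertex $p$, Lemma~\ref{lem:spanning} gives $U\supseteq Y\setminus\{t\}$. In particular, $U$ contains $N^+(t)$. Inequality~\eqref{eq:boundary} in $D$ and strong connectivity now give $U=V(D)\setminus\{t\}$.

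Finally, take a shortest directed path from $t$ to $p$ in $D$, and let $s$ be its second vertex. No later vertex of the path is an outneighbor of $t$. Rule (R1) gives $p\in\cl_t(s)$, so $\cl_t(s)=V(D)\setminus\{t\}$. List $t$, then $s$, then the other vertices in the order in which they are added to this closure. This order is admissible.
\end{proof}

\section{Bounded degrees and cycle factors}
Strong components that are not regular of degree $2k-1$ are handled by the known weighting argument~\cite{ABG,GKP,KS}. We include it because we need its strict form.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=2k-1$, and suppose first that all indegrees and outdegrees are at most $q$. Let $j(v)=\lfloor d(v)/k\rfloor+1\in\{1,2\}$. We need a coloring with $n_x(v)<j(v)$ for all $v$. Note that $d(v)/j(v)\le q/2$, with equality only when $d(v)=q$.

Color the strong components in reverse topological order. When a component $C$ is reached, all outneighbors of its vertices outside $C$ are already colored. If every vertex of $C$ has $q$ outneighbors in $C$, then no arc leaves $C$, and the indegree bound makes $D[C]$ a $q$-regular digraph. Theorem~\ref{thm:regular} colors it.

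Otherwise consider the matrix indexed by $C$ whose $(v,u)$ entry is $1/j(v)$ if $v\to u$, and zero if not. Its row sums are at most $q/2$, and at least one is smaller. Since $C$ is strongly connected, the Perron--Frobenius theorem gives positive weights $\pi_v$ and a number $\rho<q/2$ such that
\[
\sum_{w\in C,\ w\to v}\frac{\pi_w}{j(w)}=\rho\pi_v\qquad(v\in C).
\]
For a single vertex, take $\pi_v=1$ and $\rho=0$. Color $C$ so as to minimize $\sum_{v\in C}\pi_vn_x(v)/j(v)$. Fix $v\in C$ and the colors of all other vertices. Summed over the $q$ possible colors of $v$, the contribution of the arcs incident with $v$ is at most
\[
\pi_v\frac{d(v)}{j(v)}+\rho\pi_v<q\pi_v.
\]
By minimality, their contribution for the chosen color is less than $\pi_v$. Hence $n_x(v)<j(v)$.

Now suppose that $D$ is $2k$-regular. By Hall's theorem, it has a spanning $1$-regular subdigraph. Remove the arcs of this cycle factor and apply Theorem~\ref{thm:regular} to the resulting $q$-regular digraph. After the factor is restored, each vertex has at most $2=d(v)/k$ outneighbors of its own color.
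\end{proof}

\section{Regular digraphs of larger degree}
Let $D$ be $r$-regular, and put $j=\lfloor r/k\rfloor+1$, so that $r<jk$. Call a vertex set \emph{stable} if each of its vertices has fewer than $j$ outneighbors in it. Subsets of stable sets are stable, so it suffices to cover $V(D)$ by $2k-1$ stable sets. We cover a small part of the digraph at random and color the remainder by minimizing monochromatic arcs.

We use the symmetric local lemma~\cite{AS}: finitely many events can all be avoided if each has probability at most $\eta$, each is mutually independent of all but at most $\Delta$ others, and $e\eta(\Delta+1)\le1$.

\subsection{The remainder and the survival probability}
The first lemma is the argument of Lov\'asz~\cite{L66}.
\begin{lemma}\label{lem:remainder}
If every vertex of $R\subseteq V(D)$ is incident with fewer than $j\ell$ arcs of $D[R]$, then $R$ is a union of $\ell$ stable sets.
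\end{lemma}
\begin{proof}
Take an $\ell$-coloring of $D[R]$ with the fewest monochromatic arcs. At each vertex, at most a $1/\ell$ fraction of the incident arcs are monochromatic, since otherwise the vertex could be recolored.
\end{proof}

Write $\Po(\lambda)$ for a Poisson variable with mean $\lambda$.
\begin{lemma}\label{lem:poisson}
For every integer $j\ge5$, we have $p_j:=\Pp(\Po(3j/4)\le j-1)>0.677$.
\end{lemma}
\begin{proof}
Put $\lambda=3j/4$ and $f(y)=e^{-y}y^j/j!$. The derivative of $\Pp(\Po(y)\le j)$ with respect to $y$ is $-f(y)$. For $y\ge0$ we have $f(\lambda+y)/f(\lambda)=e^{-y}(1+y/\lambda)^j\le e^{y/3}$. Therefore
\[
p_{j+1}-p_j=f(\lambda)-\int_0^{3/4}f(\lambda+y)\,dy
\ge f(\lambda)\bigl(1-3(e^{1/4}-1)\bigr)>0.
\]
Finally, $p_5=e^{-15/4}\sum_{i=0}^4(15/4)^i/i!=0.6775\ldots$.
\end{proof}

\subsection{Covering by sampled sets}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
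Assume throughout that $k$ is sufficiently large. Theorem~\ref{thm:main} covers $r\le2k$. If $2k<r\le3k-2$ or $3k\le r\le4k-3$, then $2r<j(2k-1)$, and Lemma~\ref{lem:remainder} applies with $R=V(D)$.

If $r\ge k^2$, color uniformly at random with $2k-1$ colors, as in~\cite{KOSZW}. The mean of $n_x(v)$ is at most $2r/(3k)$. Chernoff's bound gives
\[
\Pp\bigl(n_x(v)>r/k\bigr)\le e^{-r/(18k)}\le e^{-\sqrt r/18}.
\]
Each of these events is mutually independent of all but at most $(r+1)^2$ others, so the local lemma applies.

It remains to treat $4k\le r<k^2$, where $j\ge5$. Set
\[
b=1-e^{-3/(4k)},\qquad m=\lfloor k/200\rfloor,\qquad
\gamma=0.504\,m/k,\qquad h=2r/k.
\]
Then $0.749/k\le b\le0.75/k$, $\gamma<0.003$ and $h\ge8$. Choose independent sets $X_1,\ldots,X_m$, each containing every vertex independently with probability $b$. Let $S_i$ consist of the vertices of $X_i$ with fewer than $j$ outneighbors in $X_i$. Each $S_i$ is stable.

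A Bernoulli variable with parameter $b$ is stochastically dominated by $\Po(3/(4k))$. Thus $\Bin(r,b)$ is dominated by $\Po(3j/4)$, and Lemma~\ref{lem:poisson} gives
\begin{equation}\label{eq:survival}
\Pp(u\in S_i)\ge0.677\,b\ge0.507/k\qquad(u\in V(D)).
\end{equation}

Fix a vertex $v$. Let $T_i$ be the number of arcs joining $v$ to $S_1\cup\cdots\cup S_i$, with $T_0=0$. Put $Z_i=(T_i-T_{i-1})/h$ if $T_{i-1}<2r\gamma$, and $Z_i=1$ otherwise. Conditional on $X_1,\ldots,X_{i-1}$, we claim that
\begin{equation}\label{eq:moments}
\E Z_i\ge0.505,\qquad \E Z_i^2\le1.
\end{equation}
This is clear in the second case. In the first, more than $2r(1-\gamma)$ arcs at $v$ have not yet been counted, so~\eqref{eq:survival} gives $\E Z_i\ge0.507(1-\gamma)\ge0.505$. Moreover, $hZ_i$ is at most the number of arcs between $v$ and $X_i$. This number has mean $2rb\le3h/4$ and variance at most $4rb\le3h/2$. Hence $\E Z_i^2\le9/16+3/(2h)\le1$.

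Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, the bounds~\eqref{eq:moments} show that the conditional mean of $e^{-\theta Z_i}$ is at most $\exp(-0.505\,\theta+\theta^2/2)$ for $\theta\ge0$. If $T_m<2r\gamma$, then $\sum_iZ_i=T_m/h<0.504\,m$. Markov's inequality with $\theta=10^{-3}$ now gives
\[
\Pp(T_m<2r\gamma)\le\exp\bigl(m(-0.001\,\theta+\theta^2/2)\bigr)
=\exp\left(-\frac{m}{2\cdot10^6}\right).
\]
This event is determined by the choices within distance two of $v$ in the underlying graph. It is therefore mutually independent of the corresponding events for all but at most $(2r+1)^4\le(2k^2+1)^4$ other vertices. By the local lemma, there is an outcome in which at least $2r\gamma$ arcs join each vertex to $S_1\cup\cdots\cup S_m$.

Let $R$ be the set of uncovered vertices. The number of arcs of $D[R]$ at any of its vertices is at most
\[
2r(1-\gamma)<j(2k-1.008\,m)\le j(2k-1-m),
\]
since $m\ge125$. Lemma~\ref{lem:remainder} covers $R$ by $2k-1-m$ stable sets. Together with $S_1,\ldots,S_m$, they give the required cover.
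\end{proof}

\section{Concluding remarks}
The indegree assumption in Theorem~\ref{thm:main} is used only to make the critical strong components regular. Without it, the recoloring argument can still be run with Perron weights, but it calls for a weighted version of Proposition~\ref{prop:order}, which we have not proved. Removing the assumption would verify the conjecture of Gir\~ao et al.\ for all digraphs of maximum outdegree $2k$, as is known for $k=2$~\cite{ALSS}.

The three degrees omitted from Theorem~\ref{thm:large} correspond to $j=3$ and $j=4$. Our argument needs a survival probability above $1/(2k)$ by a constant factor, and independent sampling followed by simultaneous deletion does not reach it for these values. A better local sampling rule might complete the regular case for large $k$.

\end{document}
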